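# PHASE EQUILIBRATION AND DEFECT FORMATION AT LATE TIMES IN SLOW BUBBLE COLLISIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

When vacuum bubbles of a global $U(1)$ field are slowed down by a plasma, the phase waves released in a collision are trapped by the walls and set up an oscillating state. We determine the late-time behavior of this state in $d+1$ dimensions, $d=1,2,3$, for thin reflecting walls of any speed $0<v<1$ and any finite cluster of bubbles in general position. Below a critical speed $v_c$ we prove that there is no finite equilibration time. Every non-constant state oscillates forever in $\ln t$, with frequencies fixed by $v$ and an amplitude that falls exactly as $t^{-(d-1)/2}$. Above $v_c$ a generic state keeps a fixed polarity and decays with a smaller exponent. We find $v_c=1$, $0.987$ and $0.923$ for $d=1,2,3$. For two equal bubbles with $v<v_c$ the amplitude has a lower bound independent of the details of the merger, and the geodesic rule gives an infinite alternation of vortex and antivortex formation in later collisions.

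## I. INTRODUCTION

A first order phase transition in the early universe proceeds through the nucleation, growth and merging of bubbles. If the broken symmetry is a global $U(1)$, each bubble appears with its own random phase. Where two bubbles meet, the phase is expected to interpolate along the shorter arc of the vacuum manifold. A ring of bubbles can then enclose a net winding and leave behind a vortex or a string. This is the Kibble mechanism [1].

The collisions that close such a ring will seldom be simultaneous. Usually two bubbles merge first and the others arrive later, so the outcome depends on how long the merged cavity remembers the phases it was made from.

For walls moving at the speed of light, collisions were studied by Hawking, Moss and Stewart [2], and phase equilibration by Kibble and Vilenkin [3]. Ferrera and Melfo [4] included the friction of the plasma. They showed in 1+1 dimensions that phase waves overtake a slow wall and bounce off it, so that the phase difference across the cavity repeatedly changes sign. They estimated that this stops after about $1/2v$ oscillations, or a time of about 24 bubble radii for $v=0.1$, although their 2+1 dimensional simulations still produced vortices afterwards. Davis and Lilley [5] saw the oscillations in 3+1 dimensional simulations, and defect densities for slow walls were obtained numerically in Refs. [6–8]. To our knowledge none of this work gives the decay law, or establishes the oscillating state analytically beyond one space dimension.

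Waves in moving cavities have a literature of their own. The uniformly expanding interval was solved by Balazs [9] (see also [10]), and energy decay for expanding Dirichlet walls was studied by Bardos and Chen [11]. The modes of a single uniformly expanding sphere are also known [12,13]. In particular, Saharian and Petrosyan [13] treated a scalar field with Robin conditions and noted that imaginary frequencies can occur. A merged cavity, however, is not a sphere. It has moving re-entrant seams, and the walls can feed energy to the waves. The changing shape perturbs the highest derivatives in the wave equation, so it is not evident that any of the original amplitude survives in the low modes.

The aim of this paper is to solve the late-time problem for the merged cavity itself. We will find that the phase, multiplied by $t^{(d-1)/2}$, approaches a wave on a static ball in hyperbolic space. Below a critical wall speed this correspondence is one to one and bounded in both directions, so the oscillations never end. Above that speed the lowest mode is overdamped. All this will be done in the thin wall limit, with the walls moving at their terminal velocity.

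Section II sets up the model. Section III obtains the asymptotic state and applies it to two equal bubbles. Section IV considers the consequences for vortex formation.

## II. ANALYTICAL MODEL

Consider a field $\Phi=\rho e^{i\theta}$ with a false vacuum at $\rho=0$ and a circle of true vacua at $\rho=\rho_{tv}$. In the model of Ref. [4] friction acts only on $\rho$. The walls reach a terminal speed $v<1$, and the phase obeys

$$\partial_\mu(\rho^2\partial^\mu\theta)=0. \tag{1}$$

A wall of thickness $\delta$ totally reflects waves whose rest frame frequency is below $1/\delta$ [4]. We take the thin wall limit and neglect the back reaction of the phase on the walls. Thus $\rho=\rho_{tv}$ in the space-time region

$$\Omega=\bigcup_{j=1}^N\{\,|\mathbf x-\mathbf x_j|<v(t-t_j)\,\}, \tag{2}$$

and $\rho=0$ outside it. Equation (1) becomes

$$\int_\Omega\partial_\mu\theta\,\partial^\mu\varphi\;d^{d+1}x=0 \tag{3}$$

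for all Lipschitz test functions $\varphi$ of compact support in time, which need not vanish on the walls. This is the wave equation with the condition $\partial_n\theta+v\,\partial_t\theta=0$ on the smooth parts of the wall.

We take $\theta$ to be single valued, so that no defect has been left inside the cavity. The charge $Q=\int\partial_t\theta\,d^dx$ is conserved. It vanishes for bubbles nucleated with constant phases, and we assume $Q=0$ throughout.

We say that the bubbles are in *general position* if the following holds for every unit vector $\omega$. If $j_0,\dots,j_k$ are the indices for which $\mathbf x_j\cdot\omega-vt_j$ is largest, then

$$\omega,\quad \mathbf x_{j_1}-\mathbf x_{j_0},\quad\dots,\quad\mathbf x_{j_k}-\mathbf x_{j_0}$$

are linearly independent. For two bubbles this fails only if one is nucleated exactly on the wall of the other. For $N$ bubbles with given centers it holds for almost all nucleation times, by Sard's theorem applied to the maps $\omega\mapsto\big((\mathbf x_{j_i}-\mathbf x_{j_0})\cdot\omega\big)_i$.

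Choose the origin so that $t_j>|\mathbf x_j|$ for all $j$, and introduce Milne coordinates

$$t=\tau\cosh\chi,\qquad \mathbf x=\tau\sinh\chi\;\omega,\qquad s=\ln\tau. \tag{4}$$

The metric is $\tau^2(ds^2-dl^2)$, where $dl^2$ is the metric of hyperbolic space. We write

$$q=\frac{d-1}{2},\qquad \chi_0=\operatorname{artanh}v,\qquad \gamma=\cosh\chi_0 .$$

The hyperbolic ball $\chi<\chi_0$ is denoted by $B$, its volume element by $dV$, and its Laplacian by $\nabla^2$. Inside the cavity $t/\tau$ is bounded above and below, so powers of $\tau$ may be read as powers of $t$. A dot will mean $\partial_s$.

## III. TWO BUBBLES AND LARGER CLUSTERS: THE FATE OF THE PHASE OSCILLATIONS

We will proceed in five steps. The first deals with an exactly spherical cavity, whose modes give the frequencies and the critical speed. The second brings the walls of the true cavity to rest. The third controls the propagation of the phase while the shape changes, and the fourth obtains the asymptotic state. The last connects this state with the collision of two equal bubbles.

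### A. Phase bouncing in a spherical cavity

The cavity $|\mathbf x|<vt$ is the static ball $B$. Writing $\theta=\tau^{-q}U$ turns (3) into

$$\ddot U=(\nabla^2+q^2)U,\qquad \partial_\chi U|_{\chi_0}=0. \tag{5}$$

Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-\nabla^2$ on $B$, with orthonormal eigenfunctions $f_n$. The modes are

$$\theta=\tau^{-q\pm i\kappa_n}f_n,\qquad \kappa_n^2=\lambda_n-q^2. \tag{6}$$

In 1+1 dimensions this already solves the two bubble problem. Suppose that bubbles of radius $R$ and phases $\pm\theta_0$ touch at $z=0$, $t_c=2R/v$. The cavity is then exactly $|z|<vt$. Taking $\chi$ with a sign and $\sigma=\ln(\tau/t_c)$, we have

$$\theta=\frac{\theta_0}{2}\left[\operatorname{sgn}\sin\frac{\pi(\chi+\sigma)}{2\chi_0}+\operatorname{sgn}\sin\frac{\pi(\chi-\sigma)}{2\chi_0}\right]. \tag{7}$$

The initial configuration is inverted, with no loss of amplitude, each time $\tau$ grows by the factor $(1+v)/(1-v)$. The lifetime in Ref. [4] was estimated by asking when the Doppler shifted wavelength reaches the size of the cavity. We see that this never happens, because between bounces the cavity grows by exactly the Doppler factor. Here $q=0$ and every $\kappa_n$ with $n\ge1$ is real, so we set $v_c=1$.

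For $d=2,3$ we need to locate $\lambda_1$. Separate variables with spherical harmonics of degree $\ell$. The lowest eigenvalue at fixed $\ell$ increases strictly with $\ell$. If $f_0(\chi)$ now denotes a regular solution of the $\ell=0$ radial equation

$$f_0''+2q\coth\chi\,f_0'+\lambda f_0=0,$$

then $f_0'$ solves the $\ell=1$ equation with the same $\lambda$. A non-constant $\ell=0$ Neumann mode therefore yields an $\ell=1$ Dirichlet mode, whose eigenvalue exceeds the lowest $\ell=1$ Neumann eigenvalue. This gives the standard fact [14] that the eigenspace of $\lambda_1$ consists of the $d$ nodeless dipoles $f(\chi)\,\omega_i$, with

$$\lambda_1=\min_f\frac{\int_0^{\chi_0}\left(f'^2+2q\,f^2/\sinh^2\chi\right)\sinh^{2q}\chi\,d\chi}{\int_0^{\chi_0}f^2\sinh^{2q}\chi\,d\chi}. \tag{8}$$

From (8) we have $\lambda_1>2q/\sinh^2\chi_0$, so $\lambda_1\to\infty$ as $v\to0$. The same inequality shows that extending the minimizer by a constant to a larger ball lowers the quotient. Hence $\lambda_1$, which is continuous in $v$, is strictly decreasing. The trial function $\min(\chi,1)$ shows that $\lambda_1\to0$ as $v\to1$. There is thus a unique speed $v_c$ at which $\lambda_1=q^2$.

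For the dipole $f=f_0'$ the wall condition is $f_0''(\chi_0)=0$, that is,

$$2q\,f_0'(\chi_0)+v\lambda f_0(\chi_0)=0. \tag{9}$$

In 3+1 dimensions $f_0=\sin\kappa\chi/\sinh\chi$, and (9) reads

$$\tan(\kappa\chi_0)=\frac{2v\kappa}{2-v^2(1+\kappa^2)}. \tag{10}$$

For $v=0.1$ the lowest root is $\kappa_1\simeq20.7$. The dipole then reverses each time the cavity grows by about 16%, and keeps about 47% of its amplitude after five reversals.

At $\lambda=q^2$ the regular solutions are $f_0=\chi/\sinh\chi$ for $d=3$, and $f_0=P_{-1/2}(\cosh\chi)=\frac2\pi\sqrt{1-k^2}\,K(k)$, with $k=\tanh(\chi/2)$, for $d=2$. Both are positive. The radial equation then gives $f_0'<0$ for $\chi>0$, so a root of (9) belongs to the nodeless dipole. We obtain

$$d=3:\qquad \operatorname{artanh}v_c=\frac{2v_c}{2-v_c^2},\qquad v_c\simeq0.923, \tag{11}$$

$$d=2:\qquad K(k)=(1+k^2)E(k),\qquad v_c=\frac{2k}{1+k^2}\simeq0.987, \tag{12}$$

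where $K$ and $E$ are the complete elliptic integrals and the nonzero root is meant.

For $v>v_c$ the slower dipole solution decays without oscillating, as $\tau^{-\alpha}$, with

$$\alpha=q-\nu,\qquad \nu=\sqrt{q^2-\lambda_1}. \tag{13}$$

The exponent $\alpha$ decreases from $q$ to $0$ as $v$ goes from $v_c$ to $1$.

### B. Bringing the walls to rest

Let $\Sigma_s$ be the section of the true cavity (2) at fixed $\tau$, and put $\epsilon=1/\tau$. The wall of bubble $j$ is given by

$$|\sinh\chi\;\omega-\epsilon\,\mathbf x_j|=v(\cosh\chi-\epsilon t_j).$$

At $\epsilon=0$ this has the single simple root $\chi=\chi_0$. By the implicit function theorem, for small $\epsilon$,

$$\Sigma_s=\{\chi<\chi_0+\epsilon\,h(\epsilon,\omega)\},\qquad h=\max_jh_j, \tag{14}$$

where the $h_j$ are smooth and $h_j(0,\omega)=\gamma(\mathbf x_j\cdot\omega-vt_j)$.

The function $h$ has kinks along the seams, and the seams move. We stop them with the construction used in Thom's isotopy lemma. Fix a direction $\omega_0$, and let $j_0,\dots,j_k$ be the maximizing indices at $(0,\omega_0)$. General position says that the gradients of $h_{j_i}-h_{j_0}$ on the sphere are independent there. Near that point we can therefore find a smooth vector field $w$ on the sphere with

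$$(\partial_\epsilon+w)(h_{j_i}-h_{j_0})=0,\qquad i=1,\dots,k.$$

Shrink the neighborhood until all the other $h_j$ lie below $h$ by a positive margin. Finitely many such neighborhoods cover the sphere for small $\epsilon$, and we patch the fields with a partition of unity. For some $\eta>0$, the resulting field satisfies $(\partial_\epsilon+w)(h_i-h_j)=0$ wherever both $h_i$ and $h_j$ exceed $h-\eta$.

Let $\Psi_\epsilon$ be its flow. Along a flow line, $h-h_j$ is locally constant wherever it is smaller than $\eta$. The sets $\{h_j=h\}$ are therefore carried into themselves. Consequently $\hat h(\epsilon,\omega)=h(\epsilon,\Psi_\epsilon\omega)$ is made of smooth pieces on closed cells that do not depend on $\epsilon$, and the pieces agree where the cells meet. It is thus a smooth function of $\epsilon$ with values in the Lipschitz functions of $\omega$.

Now define

$$F_s(\chi,\omega)=\Big(\chi\,\big[1+\epsilon\hat h(\epsilon,\omega)/\chi_0\big],\ \Psi_\epsilon\omega\Big). \tag{15}$$

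This maps $B$ onto $\Sigma_s$. In the coordinates $\chi\omega$ it is homogeneous of degree one, so it is bi-Lipschitz at the center as well. The difference between $F_s$ and the identity is $O(e^{-s})$ in Lipschitz norm, and so are all its $s$ derivatives.

We will call $\tau_1=e^{s_1}$ a *regular time* if (15) can be continued back to $s_1$ as a family of bi-Lipschitz maps $B\to\Sigma_s$ which is continuous and piecewise smooth in $s$, and has $\sup|\dot F_s|<1$. The last condition says that the points of $B$ follow timelike curves. We have just shown that every sufficiently late time is regular.

### C. Phase propagation in a cavity of changing shape

Let $\vartheta=\theta\circ F_s$ be the phase as a function on $B$. Let $m$ be the Jacobian of $F_s$ relative to hyperbolic volume, $g^{ij}$ the inverse of the pulled back metric, and $b=(DF_s)^{-1}\dot F_s$. These coefficients are only bounded in space, but they are piecewise smooth in $s$. They tend to their static values as $O(e^{-s})$, together with their $s$ derivatives.

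In terms of the momentum $\pi=e^{2qs}m(\dot\vartheta-b\cdot\nabla\vartheta)$, Eq. (3) is

$$\dot\vartheta=e^{-2qs}\frac{\pi}{m}+b\cdot\nabla\vartheta,\qquad \frac{d}{ds}\int_B\pi\varphi\,dV=-\int_B\left[\pi\,b\cdot\nabla\varphi+e^{2qs}m\,g^{ij}\partial_i\vartheta\,\partial_j\varphi\right]dV, \tag{16}$$

for every $\varphi\in H^1(B)$. A finite energy solution is one for which $(\vartheta,\pi)$ is continuous in $H^1\times L^2$. The charge is $\int\pi\,dV=0$.

Denote the mean over $B$ by a bar, and set

$$u=e^{qs}(\vartheta-\bar\vartheta),\qquad p=e^{-qs}\pi,\qquad X=(u,p).$$

Then $X$ lies in the space $\mathcal H$ of pairs with zero mean and norm $\|X\|^2=\int(|\nabla u|^2+p^2)\,dV$. Equations (16) take the Hamiltonian form

$$\frac{d}{ds}JX=H(s)X, \tag{17}$$

where the bounded operators $J$ (antisymmetric and injective) and $H$ (symmetric) are defined by

$$\langle JX,X'\rangle=\int(up'-pu')\,dV,$$

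$$\langle HX,X\rangle=\int\left[\frac{p^2}{m}+2p\,b\cdot\nabla u+m\,g^{ij}\partial_iu\,\partial_ju+2q\,pu\right]dV. \tag{18}$$

The mean phase is recovered from

$$\dot{\bar\vartheta}=e^{-qs}\;\overline{p/m+b\cdot\nabla u}=O(e^{-(q+1)s})\,\|X\|, \tag{19}$$

where we used $\bar p=0$.

The operator $H$ has a limit $H_\infty$, for which (17) is just (5). The difference $\delta H=H-H_\infty$ and its first two derivatives are $O(e^{-s})$ in operator norm. However, $J^{-1}\delta H$ is unbounded, so ordinary perturbation theory does not apply. We will use the following lemma instead. Its proof adapts the usual methods for time dependent quadratic forms [15], and Cook's argument for wave operators in its version for forms [16].

**Lemma.** *Let $J$ be a bounded, antisymmetric, injective operator on a real Hilbert space. Let $H(s)\ge c>0$ be bounded, symmetric and $C^2$ in $s$.*

*(a) On a compact interval, (17) has a unique continuous solution for each initial value. The propagator $S(s,s')$ is bounded and invertible, and preserves $\langle JX,Y\rangle$. A continuous solution of $\frac{d}{ds}JX=HX+J\phi$, with $\phi$ integrable, satisfies*

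$$X(s)=S(s,s')X(s')+\int_{s'}^sS(s,r)\phi(r)\,dr. \tag{20}$$

*(b) Suppose that $H-H_\infty$ and its first two derivatives are $O(e^{-s})$ on $[s_0,\infty)$, and let $S_\infty$ be the propagator for $H_\infty$. Then $S(s,s')$ is uniformly bounded, and $S_\infty(0,s)S(s,s_0)$ converges strongly to a bounded operator with bounded inverse.*

*Proof.* Let $P_k$ be the spectral projector of $-J^2$ on $[k^{-2},\infty)$. It commutes with $J$ and tends strongly to 1, and $J$ has a bounded inverse on its range. On that range solve the ordinary differential equation $J\dot X=P_kHX$, and put $Z=\dot X$. Antisymmetry of $J$ gives $\langle HX,Z\rangle=0$ and $\langle HZ+\dot HX,\dot Z\rangle=0$. Hence

$$\frac{d}{ds}\langle HX,X\rangle=\langle\dot HX,X\rangle, \tag{21}$$

$$\frac{d}{ds}\Big[\langle HZ,Z\rangle+2\langle\dot HX,Z\rangle\Big]=3\langle\dot HZ,Z\rangle+2\langle\ddot HX,Z\rangle. \tag{22}$$

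Gronwall's inequality now bounds $X$ and $Z$ by their values at $s'$, in both directions of time and uniformly in $k$. In case (b) the bounds hold on the whole half line, because $\|\dot H\|+\|\ddot H\|$ is integrable.

Consider initial values $H(s')^{-1}JZ_0$. These are dense, since $J$ has dense range. Start the projected equation from the $H(s')$-orthogonal projection of this value on the range of $P_k$. The projections converge to the given value, and $Z(s')=P_kZ_0$ stays bounded. A weakly convergent subsequence therefore gives a solution of (17) with bounded derivative. Call such solutions regular. They obey (21), so by density we obtain a continuous solution for every initial value, with the stated bounds.

If $X$ solves the equation with source $J\phi$ and $Y$ is regular, then

$$\frac{d}{ds}\langle JX,Y\rangle=\langle J\phi,Y\rangle .$$

The values of regular solutions are dense at every time. This identity therefore gives uniqueness, the conservation of $\langle JX,Y\rangle$, and (20).

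For (b), take a regular solution $X$ and let $\tilde X=X+H_\infty^{-1}\delta H\,X$. Then $H_\infty\tilde X=HX$, so

$$\frac{d}{ds}J\tilde X=H_\infty\tilde X+J\phi,\qquad \phi=\frac{d}{ds}\left(H_\infty^{-1}\delta H\,X\right)=O(e^{-s}).$$

By (20), $S_\infty(0,s)\tilde X(s)$ converges, while $\tilde X-X\to0$. Density and the uniform bounds give the strong limit. The same argument with $H$ and $H_\infty$ exchanged shows that the inverse operators $S(s_0,s)S_\infty(s,0)$ converge strongly. The two limits are inverse to each other. ∎

The form (18) need not be positive, because of its last term. On a finite interval we avoid this by using the variables $(\vartheta-\bar\vartheta,\pi)$. Their Hamiltonian is

$$\int\left[e^{-2qs}\pi^2/m+2\pi\,b\cdot\nabla\vartheta+e^{2qs}m\,g^{ij}\partial_i\vartheta\,\partial_j\vartheta\right]dV,$$

which is uniformly positive because $b$ has length $|\dot F_s|<1$ in the pulled back metric. Part (a), applied on each smooth piece, then gives a bounded invertible evolution from any regular time to any later time. This evolution preserves $\langle JX,Y\rangle$.

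### D. The asymptotic state

In the basis $f_n$ the limiting Hamiltonian is

$$\langle H_\infty X,X\rangle=\sum_{n\ge1}\left(p_n^2+\lambda_nu_n^2+2q\,p_nu_n\right). \tag{23}$$

It is uniformly positive precisely when $\lambda_1>q^2$. We must therefore treat the two sides of $v_c$ separately.

Suppose first that $v<v_c$. Then $H(s)$ is uniformly positive at late times, and part (b) of the lemma applies. The solution $X(s)$ approaches a solution of (5), and the map $W$ from $X(s_1)$ to the data of that solution at $s=0$ is an isomorphism. By (19), $\bar\vartheta$ has a limit $\theta_\infty$, and $\bar\vartheta-\theta_\infty=o(e^{-qs})$.

Now suppose that $v\ge v_c$. Write $X=X_<+X_>$, where $X_<$ contains the finitely many modes with $\lambda_n\le q^2$, and let $P$ project on the others. Both $J$ and $H_\infty$ commute with $P$. The operator $H_>=PHP$ is uniformly positive on the range of $P$ at late times. Define

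$$Y=X_>+H_>^{-1}P\,\delta H\,X_< .$$

Equation (17) then becomes

$$\dot X_<=MX_<+\phi_<,\qquad \frac{d}{ds}JY=H_>Y+J\phi_>, \tag{24}$$

where $M=J^{-1}H_\infty$ on the low modes, and

$$\phi_<=J^{-1}(1-P)\,\delta H\,X,\qquad \phi_>=\frac{d}{ds}\left(H_>^{-1}P\,\delta H\,X_<\right).$$

Since $X_<$ lies in a finite dimensional space, both sources are bounded by $Ce^{-s}\|X\|$. Moreover $\|X\|$ is comparable to $\|X_<\|+\|Y\|$ at late times.

The matrix $M$ has eigenvalues $\pm\sqrt{q^2-\lambda_n}$, with a Jordan block of size two when these vanish. Thus $\|e^{Ms}\|\le C\zeta(s)$ for $s\geq0$, where $\zeta=e^{\nu s}$ if $v>v_c$ and $\zeta=1+s$ if $v=v_c$. The propagator of $H_>$ is bounded by the lemma. Equation (20) and Gronwall's inequality give

$$\|X(s)\|\le C\,\zeta(s-s')\,\|X(s')\|,\qquad s\ge s', \tag{25}$$

with $C$ independent of the late time $s'$. Since $\nu<q\le1$, both sources in (24) decay exponentially.

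By (20) and part (b), $Y$ then approaches a solution of the limiting equation, and so does $X_>$. For $X_<$ we argue as in Levinson's theorem [17]. The components with negative eigenvalue tend to zero. Each remaining component equals a free solution minus $\int_s^\infty e^{M(s-r)}\phi_<(r)\,dr$, and this integral tends to zero. Hence $X$ again approaches a solution of (5). Equations (19) and (25) again give $\bar\vartheta-\theta_\infty=o(e^{-qs})$.

The dominant part of the limiting solution is a dipole, growing as $e^{\nu s}$, or as $s$ when $\nu=0$. We still have to check that it can be excited. Let $\mathbf a(s)\in\mathbb R^d$ be the components of $p+(q+\nu)u$ along the lowest dipoles. They obey

$$\dot{\mathbf a}=\nu\,\mathbf a+O(e^{-s})\|X\| .$$

The limit $\mathbf a_\infty=\lim e^{-\nu s}\mathbf a$ is a nonzero multiple of the dipole amplitude, and (25) gives

$$e^{\nu s'}\mathbf a_\infty=\mathbf a(s')+O(e^{-s'})\,\|X(s')\|. \tag{26}$$

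Take $s'$ large, $u(s')=0$, and $p(s')$ a lowest dipole. On these data (26) is close to the identity, so $\mathbf a_\infty$ takes every value. The evolution from $s_1$ to $s'$ is invertible, so the same is true for data given at $s_1$.

We can collect these results as follows.

**Theorem 1.** *Let $d\le3$, let the bubbles be in general position, and let $\tau_1$ be a regular time. Every finite energy state with $Q=0$ given at $\tau_1$ has a unique continuation. There are a constant $\theta_\infty$ and a finite energy solution $U$ of (5), with zero mean, such that*

$$\big\|\tau^{q}(\vartheta-\theta_\infty)-U(\ln\tau)\big\|_{H^1(B)}\to0\qquad(\tau\to\infty). \tag{27}$$

*(i) If $v<v_c$, then*

$$U=\sum_{n\ge1}(A_n\cos\kappa_ns+B_n\sin\kappa_ns)\,f_n , \tag{28}$$

*and the map from the initial state, modulo constants, to $U$ is an isomorphism of energy spaces. In particular $U\neq0$ unless $\theta$ is constant.*

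*(ii) If $v>v_c$, then $\tau^{\alpha}(\vartheta-\theta_\infty)\to f(\chi)\,\mathbf A\cdot\omega$ in $H^1(B)$. At $v=v_c$ the same holds with $\tau^q/\ln\tau$ in place of $\tau^\alpha$. The vector $\mathbf A$ vanishes only on a closed subspace of initial states of codimension $d$.*

The number, sizes and positions of the bubbles thus affect the amplitudes, but not the exponents or the frequencies.

The energy on a slice is comparable to $\tau^{-1}\|X\|^2$. For $v<v_c$ it therefore stays between two positive multiples of $1/\tau$. For $v>v_c$ and $\mathbf A\ne0$ it behaves as $\tau^{2\nu-1}$. In 3+1 dimensions $\nu=1/2$ corresponds to $f_0=1/\cosh(\chi/2)$, for which $f_0''=0$ at $\cosh\chi=3$. Walls with Lorentz factor $\gamma>3$ thus make the energy in the phase grow without bound.

### E. The collision of two equal bubbles

We now return to the configuration of Ref. [4]. Place the centers at $z=\pm R$ and take $t_\pm=R/v$. The radii are $r=vt-R$, and the bubbles touch at $t_c=2R/v$. We will show that

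$$\tau_1=2\gamma R/v \tag{29}$$

is a regular time, and that the initial phases are still visible then.

Let $\mathbf n_\pm$ be the outward normals and $G_\pm=|\mathbf x-\mathbf x_\pm|-r$. Near a smooth point of a wall, the timelike field $\partial_t+v\,\mathbf n_\pm\cdot\nabla$ annihilates the corresponding $G_\pm$. Near the seam, the field

$$\partial_t+v\,\frac{\mathbf n_++\mathbf n_-}{1+\mathbf n_+\cdot\mathbf n_-}\cdot\nabla \tag{30}$$

annihilates both. On the seam $\mathbf n_+\cdot\mathbf n_-=1-2R^2/r^2$, so (30) has squared speed $v^2/(1-R^2/r^2)$. It is timelike when $r>\gamma R$, that is, for $t>(1+\gamma)R/v$. This holds whenever $\tau\ge\tau_1$, since $t\ge\tau$.

Patch these fields with $\partial_t$ in the interior by a partition of unity, and normalize the result so that it advances $s$ at unit rate. The field is smooth and timelike, and $\min G_\pm$ is constant along it near the boundary. Its flow therefore preserves the cavity and carries (15) back to $\tau_1$, as required. The construction can be made symmetric under $z\to-z$: take $w=0$ in Sec. III B, and average the timelike field with its mirror image.

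The merger takes place on the plane $z=0$ at $t\ge t_c$. It cannot affect points with $|z|>t-t_c$. The poles of the cavity lie at $|z|=vt$, and are first reached at $t=t_c/(1-v)$. On the slice (29) they are at the earlier time $t=\gamma\tau_1=t_c/(1-v^2)$. Hence on that slice two open regions around the poles still carry the original phases $\pm\theta_0$.

Elsewhere on the slice the state depends on the structure of the walls, which smooths out the initial jump in the phase. We do not need to know it. We assume only that it has finite energy and is odd in $z$, as the symmetry $\Phi(z)\to\Phi^*(-z)$ of the collision requires. Then $Q=0$, $\theta_\infty=0$, and $U$ is odd.

For $v<v_c$, Theorem 1 gives $U\ne0$. A bound in the energy norm would be of little use here, since a thin phase front has a large energy. We can bound the phase itself by using the conservation of $\langle JX,Y\rangle$, which passes to the limit $W$:

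$$\|JX\|=\sup_{\|Y\|=1}\langle JWX,WY\rangle\le\|W\|\,\|JWX\|. \tag{31}$$

In modes, $\|JX\|^2=\sum(u_n^2+p_n^2/\lambda_n)\ge\|u\|_{L^2}^2$. The state $WX$ has $u_n=A_n$ and $p_n=\kappa_nB_n-qA_n$. Since $\kappa_n^2+q^2=\lambda_n$, it satisfies $\|JWX\|^2\le2\sum(A_n^2+B_n^2)$. Therefore

$$\frac12\sum_n(A_n^2+B_n^2)\ge\frac{\|u(s_1)\|_{L^2}^2}{4\|W\|^2}. \tag{32}$$

The left side is the average of $\|U\|_{L^2}^2$ over $s$. In units with $R=1$, the norm of $W$ depends only on $d$ and $v$, and the two polar regions alone contribute a fixed multiple of $\theta_0^2$ to $\|u(s_1)\|_{L^2}^2$. We have proved the following.

**Theorem 2.** *Let two equal bubbles collide with $v<v_c$. Suppose that on the slice (29) the state has finite energy, is odd in $z$, and equals $\pm\theta_0$ in the two regions that the merger cannot have reached. Then*

$$\lim_{T\to\infty}\frac1T\int_{s_1}^{s_1+T}\left(\frac{\tau}{R}\right)^{d-1}\overline{\vartheta^{\,2}}\;ds\ \ge\ c\,\theta_0^2 , \tag{33}$$

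*where $c>0$ depends only on $d$ and $v$.*

No detail of the merger, and no amount of sharpening of the phase front, can therefore remove the oscillating state.

## IV. LATER COLLISIONS: VORTEX FORMATION

We now ask what later bubbles will find when they reach the two bubble cavity of Sec. III E. Take a small cap $D$ of directions with $z>0$. Let $\Delta(\tau)$ be the average of the phase over the corresponding patch of wall, minus its average over the mirror patch. By the trace theorem this is a continuous functional on $H^1(B)$. For $v<v_c$, Theorem 1 then gives

$$\Delta(\tau)=\tau^{-q}\,[\,G(\ln\tau)+o(1)\,]. \tag{34}$$

The series (28) converges in $H^1$ uniformly in $s$. Hence $G$ is a uniformly almost periodic function, with zero mean and frequencies among the $\kappa_n$.

To see that $G$ does not vanish, pick a frequency that is present in $U$. Its sine or cosine coefficient is a nonzero odd eigenfunction, that is, a finite sum of radial functions times spherical harmonics of different degrees. None of these radial functions vanishes at $\chi_0$, since its derivative does. The eigenfunction thus restricts to a nonzero odd polynomial on the wall. For almost every direction, and every small enough cap around it, we conclude that $G\not\equiv0$.

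A nonzero almost periodic function with zero mean takes both signs, and returns near each of its values with bounded gaps. So there are constants $\Lambda>1$ and $c'>0$ such that *every sufficiently late interval $[\tau,\Lambda\tau]$ contains times with $\Delta>c'\tau^{-q}$ and times with $\Delta<-c'\tau^{-q}$.*

To translate this into defects we adopt the geodesic rule at each new contact, as in Ref. [4], and identify the phase at a contact with its patch average. Suppose that a chain of new bubbles touches the two patches on one slice of constant $\tau$, closing a loop. Let their phases $\phi_1,\dots,\phi_k$ be independent and uniformly distributed, and let $\theta_\pm$ be the phases at the patches. The winding number $n$ of the loop is given by

$$2\pi n=\Delta+[\phi_1-\theta_+]+[\phi_2-\phi_1]+\dots+[\theta_--\phi_k], \tag{35}$$

where the brackets denote reduction to $(-\pi,\pi]$. Each bracket is uniformly distributed and has zero mean, so

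$$\langle n\rangle=\frac{\Delta(\tau)}{2\pi}. \tag{36}$$

If the closing body has a single random phase and $|\Delta|<2\pi$, then $n=\operatorname{sgn}\Delta$ with probability $|\Delta|/2\pi$, and $n=0$ otherwise.

Below $v_c$, then, the periods that favor vortices and those that favor antivortices alternate without end. The size of the effect falls as $t^{-1/2}$ in 2+1 dimensions and as $t^{-1}$ in 3+1 dimensions. Nothing special happens after $1/2v$ oscillations, which is consistent with the late vortices seen in the simulations of Ref. [4].

Above $v_c$ the picture changes. For odd states $\mathbf A$ points along $z$, and (26) with odd data shows that it vanishes only on a closed hyperplane of such states. Off this hyperplane $\tau^\alpha\Delta$ tends to a nonzero constant. The alternation then stops, and all sufficiently late collisions favor the same sign of the winding.

## V. CONCLUSIONS

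We have obtained the late-time behavior of the phase inside any finite cluster of thin walled bubbles in general position, in one, two and three space dimensions. For $v<v_c$ the oscillating state of Ferrera and Melfo has no finite lifetime. Its amplitude falls as $t^{-(d-1)/2}$, its frequencies in $\ln t$ are those of a hyperbolic ball of radius $\operatorname{artanh}v$, and no non-constant state relaxes faster. For two equal bubbles the amplitude is bounded below in terms of the initial phase difference, whatever happens during the merger.

The speeds (11) and (12) mark the end of this regime. Faster walls still reflect every wave, but the lowest mode no longer oscillates. A generic state then keeps its polarity, and decays with an exponent that tends to zero as $v\to1$.

These are theorems about the reflecting cavity (2), (3). They do not include finite wall thickness, back reaction, gauge fields or the expansion of the universe. We have not computed the constant in (33). Above $v_c$ we have not shown that the state left by a particular merger avoids the exceptional hyperplane. Finally, Sec. IV concerns contacts at a fixed angular separation. A single third bubble that falls into the narrowing groove at the seam probes shorter distances, and would require pointwise estimates there.
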